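\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vH}{\mathcal H}
\newcommand{\Lie}{\mathcal L}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Sharp radiation condition bounds]{Sharp radiation condition bounds on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

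\begin{document}

\begin{abstract}
We study the decay rate in the Sommerfeld radiation condition for Schr\"odinger operators on manifolds with an escape function. If $\sigma$ is the convexity constant of the ends, the bounds of Ito and Skibsted allow weights $r^\beta$ with $\beta<\sigma/2$. Under their hypotheses, with sufficiently decaying perturbations, we reach $\beta=\sigma/2$ and show that this is best possible. If the second fundamental form of the $r$-spheres is regular of order $\kappa$, we extend the range up to $\min\{\sigma,\sigma/2+\kappa\}$, and show that this is again optimal. For long-range asymptotically conic ends the range grows from $[0,1)$ to $[0,2]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a connected Riemannian manifold $(M,g)$ consider the Dirichlet realization of
\[
H=-\tfrac12\Delta+V\quad\text{on }\vH=L^2(M),
\]
where $V$ is real and bounded, and let $R(z)=(H-z)^{-1}$. A radiation condition bound is an estimate
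\begin{equation}\label{eq:RC}
\|r^\beta(A\mp a)R(z)\psi\|_{B^*}\le C\|r^\beta\psi\|_B,\quad \pm\Im z>0,
\end{equation}
which is uniform up to the real axis. Here $r$ is an escape function, $A$ is the radial momentum, $a$ is an explicit phase, and $B,B^*$ are the Agmon--H\"ormander spaces. Ito and Skibsted \cite[Theorem~1.10]{IS1} proved \eqref{eq:RC} for
\[
0\le\beta<\beta_c=\tfrac12\min\{\sigma,\tau,\rho\},
\]
where $\sigma$ measures the convexity of the ends, and $\tau,\rho$ the decay of the metric and potential perturbations. This bound underlies the scattering theory of \cite{IS2,IS3}. The subject of this paper is the true range of $\beta$. We reach the endpoint $\sigma/2$ with no new hypothesis, we enlarge the range by a factor of up to two under a regularity condition, and we construct manifolds on which the new exponents are exact.

As far as we know, bounds \eqref{eq:RC} beyond $\beta<\sigma/2$ have been established only on $\R^d$, where $\sigma=2$. Barcel\'o, Vega and Zubeldia \cite{BVZ} proved an estimate at the level $\beta=1$ for potentials decaying faster than $|x|^{-3}$. Herbst and Skibsted \cite{HS} reached $\beta<2$ for smooth long-range potentials, with a phase solving the eikonal equation. Such \emph{strong} bounds were obtained for $C^4$ potentials by a commutator method in \cite{IS4}, where a generalization to manifolds is raised as a perspective. The scheme of \cite{IS1} has also been adapted on $\R^d$ to minimally decaying potentials \cite{La} and to low energies \cite{IT}. For smooth scattering metrics and rapidly decreasing $\psi$, the decay corresponding to $\beta=2$ can be read off from the expansions of Melrose \cite{Me}. See \cite{Ku,IL} for other treatments of ends with general volume growth.

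The reason to expect a doubling goes back to \cite{HS}: on the energy shell, $A-a$ is quadratic in the angular momenta. Our examples show that this reasoning fails under the hypotheses of \cite{IS1} alone. To justify it when it holds, we interchange the two radial factors of $H-z$, as in a Darboux transformation. This gives a Helmholtz equation for $(A-a)R(z)\psi$ in which the second fundamental form acts as a damping term. The equation is used only in weak form, so no derivative falls on $\psi$ or on the short-range potential.

\subsection{Setting and results}

\subsubsection{Basic setting}

Fix a non-increasing $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Given $r\in C^\infty(M)$ with $r(M)=[1,\infty)$ and $r_0\ge2$, put
\begin{gather*}
\omega=\operatorname{grad}r,\quad \nabla^r=\nabla_\omega,\quad n=|\d r|^2,\quad \eta=1-\chi(2r/r_0),\\
\ell=g-\eta n^{-1}\d r\otimes\d r,\quad
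h=\nabla^2r-\tfrac12\eta n^{-2}(\nabla^rn)\,\d r\otimes\d r,\\
A=-\i\nabla^r-\tfrac\i2\Delta r,\quad Du=\ell\,\d u,\quad Lu=-\dv Du .
\end{gather*}
Indices are raised and lowered with $g$. For large $r$, $Du$ is the gradient of $u$ along the spheres $S_R=\{r=R\}$.

\begin{cond}\label{cond:1}
The field $\omega$ is forward complete, and $n\ge c>0$ for $r>r_0/2$. For some $\sigma,\tau,\epsilon_0,C>0$,
\begin{gather}
rh\ge\tfrac12(\sigma-Cr^{-\epsilon_0})n\ell-Cr^{-\tau}g,\label{eq:convex}\\
n\le C,\quad\Delta r\le C,\quad|\nabla^rn|+|Dn|+|D\Delta r|\le Cr^{-1-\tau/2}.\notag
\end{gather}
\end{cond}

\begin{cond}\label{cond:2}
The function $q=V+\frac18\eta n^{-1}[(\Delta r)^2+2\nabla^r\Delta r]$ splits into bounded real functions as $q=q_1+q_2$, $q_j=q_{j1}+q_{j2}$, with $q_{11}\in C^2$ and $q_{12},q_{21}\in C^1$. For some $\rho,\rho',C>0$,
\begin{gather*}
\nabla^rq_1\le Cr^{-1-\rho'},\quad |q_2|\le Cr^{-1-\rho'},\\
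|\nabla^rq_{11}|^2+|Dq_{11}|+|\d\nabla^rq_{11}|+|\d q_{12}|+|q_{22}|\le Cr^{-1-\rho/2},\\
|q_{21}|+r|\nabla^rq_{21}|\le Cr^{-\rho},\quad q_{21}\nabla^rq_{11}\le Cr^{-1-\rho}.
\end{gather*}
With $\lambda_0=\limsup_{r\to\infty}q_1$, there is an open set $\mathcal I\subseteq(\lambda_0,\infty)$ such that $\chi(r/R)1_I(H)$ is compact for all $R\ge1$ and all compact intervals $I\subseteq\mathcal I$.
\end{cond}

These are the hypotheses of \cite[Theorem~1.10]{IS1}, slightly weakened by the term $Cr^{-\epsilon_0}$ in \eqref{eq:convex}. They imply the original hypotheses with any smaller $\sigma$, so the results of \cite{IS1} are at our disposal. We write
\[
\gamma=\tfrac12\min\{\tau,\rho\},\quad\text{so that}\quad\beta_c=\min\{\sigma/2,\gamma\}.
\]

If $F_\nu$ is the characteristic function of $\{2^\nu\le r<2^{\nu+1}\}$, the norms in \eqref{eq:RC} are
\[
\|u\|_B=\sum_{\nu\ge0}2^{\nu/2}\|F_\nu u\|,\quad\|u\|_{B^*}=\sup_{\nu\ge0}2^{-\nu/2}\|F_\nu u\|.
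\]
The closure of $C_{\rm c}^\infty(M)$ in $B^*$ is $B_0^*$. For a compact interval $I\subseteq\mathcal I$ let $I_\pm$ consist of the points $z=\lambda\pm\i\Gamma$ with $\lambda\in I$ and $0\le\Gamma<1$. When $\Gamma=0$, $R(z)$ means $R(\lambda\pm\i0)$. We keep the phase of \cite{IS1},
\[
a=\bigl(1-\chi(2r/r_\lambda)\bigr)\Bigl[\sqrt{2n(z-q_1)}\mp\tfrac\i4(\nabla^rq_{11})/(z-q_1)\Bigr],
\]
with the principal square root. Here $r_\lambda\ge r_0$ is smooth and decreasing in $\lambda$, and $2q_1\le\lambda+\lambda_0$ for $r\ge r_\lambda/2$.

\subsubsection{The critical weight}

Our first result needs nothing further.

\begin{thm}\label{thm:1}
Suppose Conditions~\ref{cond:1} and \ref{cond:2}. Let $I\subseteq\mathcal I$ be a compact interval, and let $0\le\beta\le\sigma/2$ and $\beta<\gamma$. Then there is $C>0$ such that for all $z\in I_\pm$, $\psi\in r^{-\beta}B$ and $\phi=R(z)\psi$
\[
\|r^\beta(A\mp a)\phi\|_{B^*}+\|r^\beta D\phi\|_{B^*}\le C\|r^\beta\psi\|_B .
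\]
\end{thm}

For $\beta<\beta_c$ the theorem of \cite{IS1} also controls $\|r^{\beta-1/2}D\phi\|$. By Theorem~\ref{thm:3} below this norm can be infinite at $\beta=\sigma/2$.

\subsubsection{Strong radiation condition bounds}

A symmetric contravariant $2$-tensor $t$ is \emph{tangential} if $t\,\d r=0$. For such $t$ let $\dot t$ be the tangential part of its Lie derivative $\Lie t$ along $\omega$. Let $\II$ be the tangential part of $\nabla^2r$, which is $\sqrt n$ times the second fundamental form of the spheres. We write $D$ also for the Levi-Civita connection of the spheres, and $\Ric$ for their Ricci tensor.

\begin{cond}\label{cond:3}
Conditions~\ref{cond:1} and \ref{cond:2} hold. There are $\kappa\in(0,\gamma]$ and $r_1>r_0$ such that, with
\[
\beta_*=\beta_c+\kappa,
\]
the following is true on $\{r>r_1\}$.
\begin{enumerate}
\item\label{it:flow} Every point lies on an integral curve of $\omega$ starting on $S_{r_1}$.
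\item\label{it:II} One has $\II=\mu n\ell+k+e$, where $\mu$ is a real $C^1$ function, $k$ and $e$ are tangential, $k\ge0$ is smooth, and
\[
\tfrac12\sigma-Cr^{-\epsilon_0}\le r\mu\le C,\quad|\nabla^r\mu|\le Cr^{-1-\epsilon_0},\quad|D\mu|+|e|\le Cr^{-1-\kappa}.
\]
Either $k=0$, or the sets $\{r_1\le r\le R\}$ are compact and
\begin{gather*}
|k|\le Cr^{-1},\quad|\dot k|\le Cr^{-1-\epsilon_0},\quad|Dk|+|D\dot k|\le Cr^{-1-\kappa},\\
|k|\,|\Ric|\le Cr^{-1-2\kappa},\quad\Ric\ge-Cr^{-\min\{\sigma,2\kappa\}}\ell .
\end{gather*}
\item\label{it:pert} One has
\[
|\nabla^rn|+|\nabla^rq_{11}|^2+|\d\nabla^rq_{11}|+|\d q_{12}|+|q_{22}|\le Cr^{-1-\beta_*}.
\]
For each $u\in\{n,\Delta r,q_{11}\}$, at least one of $Du$ and $D^2u$ is $O(r^{-1-\beta_*})$.
\end{enumerate}
\end{cond}

Part \eqref{it:flow} is automatic if the sets $\{r_1\le r\le R\}$ are compact. It also admits unbounded obstacles, of any roughness, whose boundary follows the flow. Part \eqref{it:pert} is automatic if $\beta_*\le\gamma$. The essential requirement is \eqref{it:II}. Our main theorem is the following.

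\begin{thm}\label{thm:2}
Suppose Condition~\ref{cond:3}. Let $I\subseteq\mathcal I$ be a compact interval, and let
\[
0\le\beta\le\sigma,\quad\beta<\beta_c+\kappa .
\]
Then there are $C,r_2>0$ such that for all $z\in I_\pm$, $\psi\in r^{-\beta}B$ and $\phi=R(z)\psi$, the function $w=(A\mp a)\phi$ obeys
\[
\|r^\beta w\|_{B^*}+\|1_{\{r>r_2\}}r^\beta\d w\|_{B^*}+\|1_{\{r>r_2\}}r^\beta L\phi\|_{B^*}\le C\|r^\beta\psi\|_B .
\]
If $2\kappa<\sigma<2\gamma$, the value $\beta=\beta_c+\kappa=\sigma/2+\kappa$ is allowed as well.
\end{thm}

In particular, $\kappa=\beta_c$ gives all $\beta<\min\{\sigma,\tau,\rho\}=2\beta_c$, and $\kappa>\sigma/2$ gives the closed interval $[0,\sigma]$.

\subsubsection{Optimality}

The dependence on $\sigma$ and $\kappa$ cannot be improved in either theorem.

\begin{thm}\label{thm:3}
Let $\sigma>0$ and $\kappa\ge0$. There are a complete $3$-manifold, a smooth $V=O(r^{-2})$ and $\psi\in C_{\rm c}^\infty(M)$ with the following properties. Conditions~\ref{cond:1} and \ref{cond:2} hold with this $\sigma$, with $\mathcal I=(0,\infty)$ and with all $\tau,\rho$, even without the term $Cr^{-\epsilon_0}$ in \eqref{eq:convex}. If $\kappa>0$, Condition~\ref{cond:3} holds with this $\kappa$. For $\phi=R(\frac12+\i0)\psi$,
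\[
r^\beta(A-a)\phi\in B^*\quad\Longleftrightarrow\quad\beta\le\min\{\sigma,\sigma/2+\kappa\},
\]
and $r^{(\sigma-1)/2}D\phi\notin L^2$.
\end{thm}

\begin{remarks}
(1) The case $\kappa=0$ shows that some hypothesis like Condition~\ref{cond:3}\eqref{it:II} is necessary for any exponent above $\sigma/2$.

(2) Theorem~\ref{thm:1} covers all the obstacles of \cite{IS1}, whereas Theorem~\ref{thm:2} excludes those that remain transversal to $\omega$ at infinity. We make no claim of optimality in $\tau$ and $\rho$, and we leave open the borderline case $\beta=\sigma=2\kappa$.
\end{remarks}

\subsection{Discussion of models}

We describe only the ends. They are attached to a bounded core as in \cite[Subsection~1.2]{IS1}. In all cases $q_{11}=q$, and $V=0$ unless stated otherwise.

\subsubsection{Polynomially growing ends}
Let $g=\d r^2+r^\theta g_S$ with $0<\theta<3$, where $S$ is any non-empty open subset of a closed manifold. Take $\sigma=\theta$, $\tau=\rho=6$, $\kappa=3-\theta/2$, $\mu=\theta/(2r)$ and $k=e=0$. Then \eqref{eq:RC} holds for $\beta\le\theta$, in place of $\beta<\theta/2$. This includes all open Euclidean cones, with $\beta\le2$.

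The same holds for $g=\d r^2+\sum_jr^{\theta_j}\d x_j^2$ over a torus, with $\theta=\min_j\theta_j\in(0,3)$. Here $k=\II-\mu\ell$ can be as large as $\mu\ell$, but $\dot k=O(r^{-2})$, and $Dk$, $D\dot k$ and $\Ric$ vanish.

\subsubsection{Long-range asymptotically conic ends}
Let $g=\d r^2+r^2g_r$ over a closed manifold $S$. Assume that $\|\partial_r^j(g_r-g_\infty)\|_{C^l}\le Cr^{-\delta-j}$ for $j+l\le4$, where $g_\infty$ is a metric on $S$ and $0<\delta\le1$. Take
\[
\sigma=2,\quad\tau=2+2\delta,\quad\rho=4,\quad\kappa=1+\delta/2,\quad\mu=r^{-1}-C_0r^{-1-\delta},\quad e=0,
\]
with $C_0$ large. Then $0\le k=O(r^{-1-\delta})$, $\Ric=O(r^{-2})$ and $|D^2\Delta r|+|Dq|=O(r^{-3-\delta})$, and each derivative of $k$ gains a factor $r^{-1}$. Thus \eqref{eq:RC} holds for $\beta\le2$, however small $\delta$ is, in place of $\beta<1$.

\subsubsection{Long-range potentials}
On $\R^d$ let $V\in C^2$ satisfy $|\nabla^jV|\le Cr^{-\delta-j}$ for $j\le2$, where $0<\delta<1$. With $\rho=2\delta$ and $\kappa=\beta_c=\delta$ we get $\beta<2\delta$ in place of $\beta<\delta$. This concerns the explicit phase $a$; no eikonal equation is solved, unlike in \cite{HS,IS4}.

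\subsubsection{Parabolic regions}
Consider the end $\{|x|<y^\theta\}\subseteq\R^2$ with $0<\theta<1$ and $r^2=\theta x^2+y^2$, cf.\ \cite[Examples~1.16]{IS1}. The flow preserves $xy^{-\theta}$. From $n=1-\theta(1-\theta)x^2/r^2$ and $\Delta r=(1+\theta-n)/r$ we find
\[
Dn=O(r^{\theta-2}),\quad\nabla^rn=O(r^{2\theta-3}),\quad|D^2n|+|D\Delta r|=O(r^{-2}).
\]
Also $\II=\mu n\ell$ with $\mu=\theta/r+O(r^{2\theta-3})$ and $\d\mu=O(r^{-2})$. Take any $\sigma<2\theta$, and $\tau=2-2\theta$, $\rho=4$, $\kappa=\beta_c$. We obtain $\beta<2\min\{\theta,1-\theta\}$, twice the earlier range.

\section{Radial and spherical calculus}

Fix $I$. Complex conjugation interchanges the two signs, so we treat only the upper one. Inner products are conjugate linear in the first entry. Choose $r_1>r_0$, at least as large as in Condition~\ref{cond:3} when that is assumed, such that for $z\in I_+$ and $r>r_1$ the cutoff in $a$ equals $1$ and
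\[
\lambda-q_1\ge c,\quad\alpha:=\Re a\ge c .
\]
All pointwise statements in Sections 2--4 refer to $\{r>r_1\}$ and are uniform in $z$. Put
\[
\epsilon=\min\{\tfrac12,\epsilon_0,\rho',\gamma\},\quad b=a+\tfrac\i2\Delta r,\quad\text{so that }A-a=-\i\nabla^r-b .
\]

\subsection{Known results}

Let $\vH^1=H_0^1(M)$. The four parts of the next proposition are taken from \cite{IS1}: from Lemma~2.1, from Theorem~1.7 and Corollary~1.11, from Corollary~1.13, and from Lemmas~2.2 and 2.5, respectively.

\begin{proposition}\label{prop:IS}
Suppose Conditions~\ref{cond:1} and \ref{cond:2}.
\begin{enumerate}
\item The tensor $\nabla^2r$ is bounded.
\item\label{it:LAP} One has $\|R(z)\psi\|_{B^*}+\|\d R(z)\psi\|_{B^*}\le C\|\psi\|_B$ for $z\in I_+$. For $s>1/2$ the operator $r^{-s}R(z)r^{-s}$ is norm continuous in $z\in I_+$.
\item\label{it:Som} Let $\lambda\in\mathcal I$ and $\phi\in B^*$, with $\chi(r/R)\phi\in\vH^1$ for all $R\ge1$. If $\psi=(H-\lambda)\phi\in B$ and $(A-a)\phi\in B_0^*$, then $\phi=R(\lambda+\i0)\psi$.
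\item\label{it:undo} Let $\vartheta\ge0$ be a smooth function of $r$, bounded with all its derivatives. The form $\Im\langle Au,\vartheta Hu\rangle$ on $C_{\rm c}^\infty(M)$ extends continuously to $\vH^1$. At $u\in\mathcal D(H)$ the value of the extension is at most $\Im\langle Au,\vartheta Hu\rangle$.
\end{enumerate}
\end{proposition}

Since $q-V$ and $\Delta r$ are bounded, so is $\nabla^r\Delta r$. Hence $b$ and $\d b$ are bounded.

\subsection{Tensor identities}

For tangential $t$ let $L_tu=-\dv(t\,\d u)$, so that $L=L_\ell$. A subscript $S$ marks operators intrinsic to the spheres. The volume element is $n^{-1/2}\,\d r\,\d S$, so for vector fields $Y$ tangent to the spheres
\begin{equation}\label{eq:div}
\dv Y=\dv_SY-\tfrac12n^{-1}Yn .
\end{equation}

\begin{lemma}\label{lem:tensor}
One has $\Lie\ell=-2h$ and $\dot\ell=-2\II$. For smooth tangential $t$ and $u\in H^2_{\rm loc}$,
\begin{align}
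\Lie t&=\dot t-n^{-1}(\omega\otimes tDn+tDn\otimes\omega),\label{eq:Lie}\\
(A-a)L_tu&=L_t(A-a)u+\i\dv\bigl((\Lie t)\d u\bigr)\label{eq:comm}\\
&\quad+t(\i\,\d\Delta r-\d b,\d u)-\dv(u\,tDb).\notag
\end{align}
\end{lemma}

\begin{proof}
The first assertions follow from $\ell=g^{-1}-n^{-1}\omega\otimes\omega$, $\Lie g^{-1}=-2\nabla^2r$ and $\Lie\omega=0$. Differentiating $t\,\d r=0$ and using $\Lie\,\d r=\d n$ gives $(\Lie t)\d r=-tDn$, which is \eqref{eq:Lie}. Next, apply $\nabla^r\dv Y=\dv[\omega,Y]+Y\Delta r$ to $Y=t\,\d u$. This gives
\[
\nabla^rL_tu=L_t\nabla^ru-\dv\bigl((\Lie t)\d u\bigr)-t(\d\Delta r,\d u).
\]
Together with $bL_tu=L_t(bu)+t(\d b,\d u)+\dv(u\,tDb)$ it yields \eqref{eq:comm}.
\end{proof}

We also need Bochner's identity, and a variant of it which is a form of the acute angle inequality of Ladyzhenskaya and Sobolevskii.

\begin{lemma}\label{lem:Bochner}
Let $S$ be a closed Riemannian manifold, $u\in H^2(S)$, and $t\ge0$ a symmetric $C^1$ tensor. With $C$ depending only on the dimension,
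\begin{align}
\int_S|D^2u|^2&=\int_S\bigl(|\Delta_Su|^2-\Ric(D\bar u,Du)\bigr),\label{eq:B1}\\
\Re\int_S(\Delta_S\bar u)\,t^{ij}D_iD_ju&\ge-C\int_S\bigl(|Dt||D^2u||Du|+|t||\Ric||Du|^2\bigr).\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
By density let $u$ be smooth. Integrate by parts twice, using $D_i\Delta_S\bar u=D^lD_lD_i\bar u-\Ric_i^lD_l\bar u$ in between:
\begin{align*}
\int_S(\Delta_S\bar u)\dv_S(tDu)=\int_S\Bigl(&t^{ij}(D_lD_i\bar u)(D^lD_ju)+(D^lt^{ij})(D_lD_i\bar u)D_ju\\
&+t^{ij}\Ric_i^l(D_l\bar u)D_ju\Bigr).
\end{align*}
When $t$ is the metric this is \eqref{eq:B1}. In general the first term on the right is non-negative, and \eqref{eq:B2} follows.
\end{proof}

\subsection{Factorization}

The next lemma is \cite[Lemmas~5.1 and 5.2]{IS1} with an explicit remainder, supplemented by \eqref{eq:sign}.

\begin{lemma}\label{lem:phase}
One has $|a|\le C$, $|\d a|\le Cr^{-1/2}$, $|Da|+|Db|\le Cr^{-1-\gamma}$ and
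\begin{gather}
\Im a\ge-Cr^{-1-\epsilon},\quad q_{21}\Im a\ge-C(\Gamma+r^{-1})r^{-\rho},\label{eq:Ima}\\
\Im(-\i\nabla^ra-a^2)\le Cr^{-1-\epsilon}.\label{eq:sign}
\end{gather}
Moreover
\begin{equation}\label{eq:fact}
2(H-z)=(A+a)n^{-1}(A-a)+L+2q_{21}+q_3,
\end{equation}
where $q_3=O(r^{-1-\gamma})$. Under Condition~\ref{cond:3} also $q_3=O(r^{-1-\beta_*})$.
\end{lemma}

\begin{proof}
Let $s=\sqrt{2(z-q_1)}$, so that $a=\sqrt n\,s-\frac\i2s^{-2}\nabla^rq_{11}$. The bounds on $a$, $b$ and their derivatives are read off from this formula. We have $0\le\Im s\le C\Gamma$, $\Re s^{-1}>0$, $\Re s^{-2}>0$ and
\[
\nabla^rq_{11}=\nabla^rq_1-\nabla^rq_{12}\le Cr^{-1-\epsilon}.
\]
With Condition~\ref{cond:2} this gives \eqref{eq:Ima}. Put $J=|\nabla^rn|+|\nabla^rq_{11}|^2+|\d\nabla^rq_{11}|+|\d q_{12}|$. Then
\[
a^2=ns^2-\i\sqrt n\,s^{-1}\nabla^rq_{11}+O(J),\quad-\i\nabla^ra=\i\sqrt n\,s^{-1}\nabla^rq_{11}+O(J).
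\]
So the left side of \eqref{eq:sign} equals $-2n\Gamma+2\sqrt n(\nabla^rq_{11})\Re s^{-1}+O(J)$, which proves \eqref{eq:sign}. Finally, $2H=An^{-1}A+L+2q+\frac12(\nabla^rn^{-1})\Delta r$ gives \eqref{eq:fact} with
\[
q_3=n^{-1}(-\i\nabla^ra+a^2-ns^2)+2q_{22}+(\nabla^rn^{-1})(\tfrac12\Delta r-\i a)=O(J+|q_{22}|).\qedhere
\]
\end{proof}

\subsection{Regularity along radial translations}

Nirenberg's method of difference quotients shows that $A-a$ respects the Dirichlet condition.

\begin{lemma}\label{lem:reg}
Suppose Condition~\ref{cond:3}. If $u\in\mathcal D(H)$ vanishes for $r<r_1+1$, then $(A-a)u\in\vH^1$ and $\|(A-a)u\|_{\vH^1}\le C(\|\Delta u\|+\|u\|)$.
\end{lemma}

\begin{proof}
By Condition~\ref{cond:3}\eqref{it:flow} and $n\le C$, the flow $y_t$ of $\omega$ is defined on $\{r>r_1+\frac14\}$ for small $t$ of either sign. As $\nabla^2r$ is bounded, $(1-C|t|)g\le y_t^*g\le(1+C|t|)g$. For $v\in\vH^1$ vanishing for $r<r_1+\frac12$ put $v_t=v\circ y_t$, extended by zero. This operation preserves smoothness and compactness of supports. By approximation and a change of variables, $v_t\in\vH^1$ and
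\[
\|v_t-v\|\le C|t|\|\d v\|,\quad|\langle\d u_t,\d v\rangle-\langle\d u,\d v_{-t}\rangle|\le C|t|\|\d u\|\|\d v\|.
\]
For $v=(u_t-u)/t$ we deduce
\[
\|\d v\|^2\le|t|^{-1}|\langle\Delta u,v_{-t}-v\rangle|+C\|\d u\|\|\d v\|\le C(\|\Delta u\|+\|\d u\|)\|\d v\|.
\]
Thus the difference quotients are bounded in $\vH^1$, and their limit $\nabla^ru$ belongs to $\vH^1$ with the asserted bound. Multiplication by $b$ preserves $\vH^1$ on $\{r>r_1\}$.
\end{proof}

\subsection{Reductions and weights}\label{sec:red}

It suffices to prove Theorems~\ref{thm:1} and \ref{thm:2} for $\Gamma>0$ and $\psi\in C_{\rm c}^\infty(M)$. The general case then follows from density, Proposition~\ref{prop:IS}\eqref{it:LAP} and weak lower semicontinuity of the $L^2$ norm on each dyadic shell. For such $z$ and $\psi$ put
\[
\phi=R(z)\psi,\quad w=(A-a)\phi,\quad N=\|r^\beta\psi\|_B .
\]
Since $n$ and $\Delta r$ are bounded, the usual commutation of $R(z)$ with truncated powers of $r$ gives $r^s\phi\in\mathcal D(H)$ for every $s$.

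On $\{r\le2r_1\}$ the required bounds for $w$ and $D\phi$ are contained in Proposition~\ref{prop:IS}\eqref{it:LAP}. In Sections 3 and 4 all Besov norms other than $N$ are therefore taken over $\Omega=\{r>2r_1\}$. Suppose a function $u$ on $\Omega$ obeys $\|1_{\{r<K\}}u\|\le C_KN$ for all $K$. Splitting at a large $K$ shows that for every $\delta>0$
\begin{equation}\label{eq:absorb}
\|r^{\beta-1-\epsilon}u\|_B\le\delta\|r^\beta u\|_{B^*}+C_\delta N .
\end{equation}

For $R\ge6r_1$ we use the weights
\begin{equation}\label{eq:weight}
\Theta=R^{2\beta}\Bigl(\frac r{R+r}\Bigr)^{j\sigma},\quad\bar\chi=1-\chi\bigl(r/(3r_1)\bigr),\quad\vartheta=\bar\chi\Theta,
\end{equation}
with $j=1$ in Section 3 and $j=2$ in Section 4. They are variants of the weights in \cite{IS1,La}. In both cases $0\le2\beta\le j\sigma$. Denoting $r$-derivatives by primes, we have
\begin{equation}\label{eq:wprop}
\Theta\le r^{2\beta},\quad\Theta'=\frac{j\sigma R}{R+r}\,\frac\Theta r,\quad\frac{j\sigma\Theta}r-\Theta'=\frac{j\sigma\Theta}{R+r},\quad|\Theta''|\le Cr^{-2}\Theta .
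\end{equation}
The second and third quantities are at least $cR^{2\beta-1}$ for $R\le r\le2R$. Also $\vartheta'=\bar\chi\Theta'+O(r^{-1-\epsilon}\Theta)$. Constants below are independent of $z$, $\psi$ and $R$.

\section{The critical weight}

We use the multiplier of \cite[Lemma~5.4]{IS1}. At $\beta=\sigma/2$ the positivity degenerates for $r\ll R$, so the errors cannot be absorbed pointwise. We absorb them after taking the supremum over $R$.

\subsection{Commutator estimate}

\begin{lemma}\label{lem:first}
Under the hypotheses of Theorem~\ref{thm:1}, the function $Z=|w|+|D\phi|$ satisfies
\[
R^{2\beta-1}\int_{R\le r<2R}Z^2\le CN^2+C\int_\Omega r^{2\beta}Z\bigl(|\psi|+r^{-1-\gamma}|\phi|+r^{-1-\epsilon}Z\bigr).
\]
\end{lemma}

\begin{proof}
Let $u\in C_{\rm c}^\infty(M)$ and $v=(A-a)u$. Using $\Lie\ell=-2h$ we compute pointwise
\begin{align*}
\Im\bigl(\bar v(A+a)n^{-1}v\bigr)&=-\tfrac12n\dv(n^{-2}|v|^2\omega)+n^{-1}(\Im a)|v|^2,\\
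\Im\ell(\d\bar v,\d u)&=\tfrac12\dv(|Du|^2\omega)+h(\d\bar u,\d u)\\
&\quad+(\Im a)|Du|^2-\Im\bigl(\bar u\,\ell(\d\bar b,\d u)\bigr),\\
\Im(\bar vu)&=\tfrac12\dv(|u|^2\omega)+(\Im a)|u|^2 .
\end{align*}
Hence, by \eqref{eq:fact} and $D\vartheta=0$,
\begin{align*}
2\Im\langle\vartheta v,(H-z)u\rangle=\int\Bigl[&\bigl(\tfrac12\vartheta'+\tfrac12\vartheta n^{-2}\nabla^rn+\vartheta n^{-1}\Im a\bigr)|v|^2\\
&+\vartheta h(\d\bar u,\d u)+\bigl(\vartheta\Im a-\tfrac12n\vartheta'\bigr)|Du|^2\\
&+\bigl(2\vartheta q_{21}\Im a-\nabla^r(\vartheta q_{21})\bigr)|u|^2\\
&+\vartheta\Im\bigl(q_3\bar vu-\bar u\,\ell(\d\bar b,\d u)\bigr)\Bigr].
\end{align*}
The right side is continuous on $\vH^1$, and so are the forms $\langle\vartheta au,Hu\rangle$ and $\langle\vartheta v,zu\rangle$. By Proposition~\ref{prop:IS}\eqref{it:undo} the identity therefore holds for $u=\phi$ with `$\ge$' in place of `$=$'. Now \eqref{eq:convex} and Lemma~\ref{lem:phase} give
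\begin{align*}
&\int\bar\chi\bigl[\Theta'|w|^2+n(\sigma r^{-1}\Theta-\Theta')|D\phi|^2\bigr]\\
&\quad\le C\int_\Omega r^{2\beta}Z\bigl(|\psi|+r^{-1-\gamma}|\phi|+r^{-1-\epsilon}Z\bigr)\\
&\qquad+C\int_\Omega r^{2\beta-2\gamma}\bigl[r^{-1}(|\phi|^2+|\d\phi|^2)+\Gamma|\phi|^2\bigr].
\end{align*}
The last integral is at most $CN^2$, by $\beta<\gamma$, the identity $\Gamma\|\phi\|^2=|\Im\langle\phi,\psi\rangle|$ and Proposition~\ref{prop:IS}\eqref{it:LAP}. We conclude by \eqref{eq:wprop}.
\end{proof}

\subsection{Absorption of the errors}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The number $X=\|r^\beta Z\|_{B^*}$ is finite by Subsection~\ref{sec:red}. Take the supremum over $R$ in Lemma~\ref{lem:first}, and bound the finitely many remaining shells by Proposition~\ref{prop:IS}\eqref{it:LAP}. With \eqref{eq:absorb} we obtain $X^2\le CN^2+CX(\delta X+C_\delta N)$. For small $\delta$ this gives $X\le CN$.
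\end{proof}

\section{Strong radiation condition}

In this section we assume the hypotheses of Theorem~\ref{thm:2}, and decrease $\epsilon$ so that $\epsilon\le\kappa$. Note that $\kappa\le\gamma$ and $\beta_*\le\gamma+\kappa\le\rho$. On $\Omega$ define
\begin{gather*}
W=|w|+|\d w|,\qquad U=\begin{cases}W&\text{if }k=0,\\W+|D^2\phi|&\text{otherwise},\end{cases}\\
E_0=|\psi|+r^{-1-\beta_*}(|\phi|+|\d\phi|)+r^{-1-\kappa}|D\phi|,\qquad E=E_0+r^{-1-\epsilon}U .
\end{gather*}
These functions make sense because $\phi\in H^2_{\rm loc}$. The function $E$ will dominate all errors. By \eqref{eq:fact} and Condition~\ref{cond:3}\eqref{it:pert},
\begin{equation}\label{eq:first}
n^{-1}(A+a)w+L\phi+2q_{21}\phi=O(E_0),\quad q_{21}\phi=O(rE_0).
\end{equation}
By \eqref{eq:div} we further have
\begin{equation}\label{eq:Lk}
L\phi=-\Delta_S\phi+O(E_0),\quad L_k\phi=-k^{ij}D_iD_j\phi+O(E_0)=O(r^{-1}U+E_0).
\end{equation}

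\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
The number $X=\|r^\beta W\|_{B^*}$ is finite, and
\[
\|r^\beta U\|_{B^*}+\|r^\beta L\phi\|_{B^*}\le C(X+N).
\]
For every $\delta>0$ one has $\|r^{\beta+1}E\|_{B^*}\le\delta X+C_\delta N$. If $\beta<\beta_*$, then also $\|r^\beta E\|_B\le\delta X+C_\delta N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} to $\zeta(r)\phi$, where $\zeta$ is smooth and vanishes for $r<r_1+1$. Taking $\zeta=r^s$ on $\Omega$ shows $r^sW\in L^2(\Omega)$ for all $s$. Taking $\zeta$ of compact support shows $\|1_{\{r<K\}}W\|\le C_KN$.

If $\beta<\beta_*$, there is $\beta'\in[0,\beta_c)$ with $\beta-\kappa<\beta'\le\beta$. Theorem~\ref{thm:1} with exponent $\beta'$ and Proposition~\ref{prop:IS}\eqref{it:LAP} give
\[
\|r^{\beta+1}E_0\|_{B^*}\le C\|r^\beta E_0\|_B\le CN .
\]
If $\beta=\beta_*$, then $\beta-\kappa=\sigma/2<\gamma$, and Theorem~\ref{thm:1} at the critical weight still gives $\|r^{\beta+1}E_0\|_{B^*}\le CN$.

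By \eqref{eq:first}, $|L\phi|\le C(W+rE_0)$. If $k\ne0$ the spheres are closed, and \eqref{eq:B1} and \eqref{eq:Lk} give for almost every $K>2r_1$
\[
\int_{S_K}|D^2\phi|^2\le C\int_{S_K}\bigl(W+rE_0+r^{-\min\{\kappa,\sigma/2\}}|D\phi|\bigr)^2 .
\]
For $\kappa\le\sigma/2$ the last term is at most $rE_0$. For $\kappa>\sigma/2$ we have $\beta-\sigma/2\le\sigma/2<\gamma$, so $\|r^{\beta-\sigma/2}D\phi\|_{B^*}\le CN$ by Theorem~\ref{thm:1}. This proves the bounds for $U$ and $L\phi$, and also $\|1_{\{r<K\}}U\|\le C_KN$. The bounds for $E$ now follow from \eqref{eq:absorb} with $u=U$, since $\|ru\|_{B^*}\le C\|u\|_B$.
\end{proof}

The proof also shows that $r^sU$ and $r^sE$ belong to $L^2(\Omega)$ for every $s$. Hence all the integrals below converge.

\subsection{An equation with damping}

For distributions on $\Omega$ we write $F\equiv G$ if
\[
F-G=F_0+\dv F_1\quad\text{with}\quad|F_0|+|F_1|\le CE .
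\]
If $F=O(E)$, then $(A-a)F=-\i\dv(F\omega)+(\i\Delta r-b)F\equiv0$.

\begin{lemma}\label{lem:eq}
One has $(A-a)L_k\phi\equiv L_kw$ and
\begin{equation}\label{eq:second}
An^{-1}Aw+Lw+\tilde qw-2\i\mu(A+a)w+2\i L_k\phi\equiv0 .
\end{equation}
Here $\tilde q=n^{-1}(-\i\nabla^ra-a^2)+2q_{21}$ is bounded, and
\begin{equation}\label{eq:qt}
\Im\tilde q\le Cr^{-1-\epsilon},\quad n\Re\tilde q\ge-\alpha^2-Cr^{-\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step I.} Let $t\in\{\ell,k\}$ and $u\in\{n,\Delta r,q_{11}\}$, and let $\zeta$ be a bounded $C^1$ function with $D\zeta=O(r^{-1-\gamma})$. We claim that
\begin{equation}\label{eq:claim}
\dv(\zeta\phi\,tDu)\equiv0 .
\end{equation}
If $Du=O(r^{-1-\beta_*})$, the vector field itself is $O(E)$. Otherwise $D^2u=O(r^{-1-\beta_*})$. By \eqref{eq:div} the divergence is then bounded by
\[
C|Du||D\phi|+C|\phi|\bigl(|D^2u|+r^{-1-\kappa}|Du|\bigr),
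\]
which is $O(E)$ because $Du=O(r^{-1-\gamma})$.

\smallskip\noindent
\textit{Step II.} We show that for $t\in\{\ell,k\}$
\begin{equation}\label{eq:comm2}
(A-a)L_t\phi\equiv L_tw-\i L_{\dot t}\phi .
\end{equation}
Consider \eqref{eq:comm} with $u=\phi$. The third term on the right is $O(r^{-1-\gamma}|D\phi|)=O(E)$. The function $b$ depends smoothly on $n$, $\Delta r$, $q_1$ and $\nabla^rq_{11}$. By Condition~\ref{cond:3}\eqref{it:pert},
\[
Db=\zeta_1Dn+\zeta_2D\Delta r+\zeta_3Dq_{11}+O(r^{-1-\beta_*}),
\]
with coefficients as in Step I. So the fourth term is $\equiv0$. By \eqref{eq:Lie} the second term equals
\[
-\i L_{\dot t}\phi-\i\dv\bigl(n^{-1}t(\d n,\d\phi)\,\omega\bigr)-\i\dv\bigl(n^{-1}(\nabla^r\phi)\,tDn\bigr).
\]
Here $t(\d n,\d\phi)=O(E)$. In the last divergence insert $\nabla^r\phi=\i w+\i b\phi$. We have $w\,tDn=O(r^{-1-\gamma}U)=O(E)$, and \eqref{eq:claim} with $\zeta=b/n$ handles the rest. This proves \eqref{eq:comm2}.

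\smallskip\noindent
\textit{Step III.} If $k\neq0$, then \eqref{eq:div} gives
\[
|L_{\dot k}\phi|\le Cr^{-1-\epsilon}|D^2\phi|+Cr^{-1-\kappa}|D\phi|\le CE,
\]
and the first assertion follows from \eqref{eq:comm2}. Next, $L_e\phi\equiv0$, because $eD\phi=O(E)$. By \eqref{eq:first} and the bounds on $\mu$,
\[
L_{\mu n\ell}\phi=\mu nL\phi+O(E)=-\mu(A+a)w+O(E).
\]
Since $\dot\ell=-2(\mu n\ell+k+e)$, we obtain from \eqref{eq:comm2}
\[
(A-a)L\phi\equiv Lw-2\i\mu(A+a)w+2\i L_k\phi .
\]
Now apply $A-a$ to \eqref{eq:first}, and use
\begin{align*}
(A-a)n^{-1}(A+a)w&=An^{-1}Aw+n^{-1}(-\i\nabla^ra-a^2)w+O(E),\\
(A-a)q_{21}\phi&=q_{21}w+O(E).
\end{align*}
This gives \eqref{eq:second}. The bounds \eqref{eq:qt} follow from Lemma~\ref{lem:phase} and $\Re a^2\le\alpha^2$.
\end{proof}

\subsection{Commutator estimate}

With the weight \eqref{eq:weight} for $j=2$ put
\[
Q=\int_\Omega\Theta(U+rE)E .
\]
Note that $\int_\Omega r^{-1-\epsilon}\Theta U^2\le Q$. Let $\zeta\in C^1$ be supported in $\supp\bar\chi$, with $|\zeta|+|\d\zeta|\le C\Theta$. By Lemma~\ref{lem:reg}, $\zeta w$ is an $\vH^1$-limit of functions in $C_{\rm c}^\infty(\Omega)$. It may therefore be paired with any distribution in $L^2+\dv L^2$, and
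\begin{equation}\label{eq:test}
F\equiv0\quad\Longrightarrow\quad|\langle\zeta w,F\rangle|\le CQ .
\end{equation}

We first show that the anisotropic term in \eqref{eq:second} has the favourable sign.

\begin{lemma}\label{lem:k}
One has $\Re\langle\vartheta w,L_k\phi\rangle\le CQ$.
\end{lemma}

\begin{proof}
We may assume $k\ne0$. Put $\zeta=\vartheta/\alpha$. Then $|\d\zeta|\le Cr^{-1/2}\Theta$, $|D\zeta|\le Cr^{-1-\gamma}\Theta$ and
\[
2\vartheta w=\zeta(A+a)w-(A-\bar a)(\zeta w)-\i(\nabla^r\zeta)w .
\]
We pair the three terms with $L_k\phi$ and take real parts. By \eqref{eq:Lk} and $\epsilon\le\frac12$, the third contributes $O(Q)$. By Lemma~\ref{lem:eq} and \eqref{eq:test}, the second contributes
\begin{align*}
-\Re\langle\zeta w,(A-a)L_k\phi\rangle&=-\Re\langle\zeta w,L_kw\rangle+O(Q)\\
&=-\int\zeta\,k(\d\bar w,\d w)+O(Q)\le CQ .
\end{align*}
For the first, \eqref{eq:first} and \eqref{eq:Lk} give $(A+a)w=n\Delta_S\phi+O(rE)$. With $t=\zeta n^{1/2}k\ge0$, its contribution is therefore
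\[
-\int\d K\,\Re\int_{S_K}(\Delta_S\bar\phi)\,t^{ij}D_iD_j\phi+O(Q).
\]
We have $|Dt|\le Cr^{-1-\kappa}\Theta$ and $|t||\Ric|\le Cr^{-1-2\kappa}\Theta$. Since $r^{-1-\kappa}|D\phi|\le E$, \eqref{eq:B2} bounds this contribution above by $CQ$.
\end{proof}

The following is the key estimate of the paper.

\begin{lemma}\label{lem:key}
For all $R\ge6r_1$,
\[
R^{2\beta-1}\int_{R\le r<2R}W^2\le CQ .
\]
\end{lemma}

\begin{proof}
\textit{Step I.} Call a $C^1$ function $\zeta$ \emph{admissible} if it is supported in $\supp\bar\chi$ and
\[
0\le\zeta\le Cr^{-1}\Theta,\quad|\d\zeta|\le Cr^{-1-\epsilon}\Theta .
\]
For such $\zeta$ pair \eqref{eq:second} with $n\zeta w$ and take the real part. The terms containing $\mu$, $k$ or a derivative of $n\zeta$ are $O(Q)$. By \eqref{eq:qt},
\[
\int\zeta\bigl(|Aw|^2+n|Dw|^2-\alpha^2|w|^2\bigr)\le CQ .
\]
The function $\zeta/(2\alpha)$ is admissible too, and pointwise
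\[
2\alpha\Re\bigl(\bar w(\alpha\pm A)w\bigr)=|(\alpha\pm A)w|^2+\alpha^2|w|^2-|Aw|^2 .
\]
Thus for both signs
\begin{equation}\label{eq:pm}
\Re\langle\zeta w,(\alpha\pm A)w\rangle\ge\int\frac\zeta{2\alpha}\bigl(|(\alpha\pm A)w|^2+n|Dw|^2\bigr)-CQ .
\end{equation}

\smallskip\noindent
\textit{Step II.} Pair \eqref{eq:second} with $\vartheta w$ and take the imaginary part. We have
\[
\Im\langle\vartheta w,An^{-1}Aw\rangle=\Re\langle\vartheta'w,Aw\rangle,\quad\Im\langle\vartheta w,Lw\rangle=0 .
\]
Consequently, by \eqref{eq:qt} and Lemma~\ref{lem:k},
\begin{equation}\label{eq:flux}
\begin{split}
&2\Re\langle\mu\vartheta w,(\alpha+A)w\rangle-\Re\langle\vartheta'w,Aw\rangle\\
&\quad=\int\vartheta(\Im\tilde q)|w|^2+2\Re\langle\vartheta w,L_k\phi\rangle+O(Q)\le CQ .
\end{split}
\end{equation}
Define
\[
\zeta_+=\bar\chi\bigl(2\mu\Theta-\tfrac12\Theta'+C_0r^{-1-\epsilon}\Theta\bigr),\quad\zeta_-=\tfrac12\bar\chi\Theta' .
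\]
Fix $C_0$ so large that $2\mu+C_0r^{-1-\epsilon}\ge\sigma/r$. By \eqref{eq:wprop} and $\d\mu=O(r^{-1-\epsilon})$, both functions are admissible, and both are at least $cR^{2\beta-1}$ for $R\le r\le2R$. Writing $-A=\frac12(\alpha-A)-\frac12(\alpha+A)$ in \eqref{eq:flux}, we get
\[
\Re\langle\zeta_+w,(\alpha+A)w\rangle+\Re\langle\zeta_-w,(\alpha-A)w\rangle\le CQ .
\]
Apply \eqref{eq:pm} to each term and restrict the integrals to $R\le r<2R$. The lemma follows, since
\[
|(\alpha+A)w|^2+|(\alpha-A)w|^2+|Dw|^2\ge cW^2 .\qedhere
\]
\end{proof}

\subsection{Absorption of the errors}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
First let $\beta<\beta_*$, and put $Y=\|r^\beta E\|_B$. Since $\Theta\le r^{2\beta}$, Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:Q}
Q\le C(X+N+Y)Y .
\end{equation}
In the remaining case $\beta=\beta_*$ we have $0<\beta<\sigma$ and
\[
\Theta\le r^{2\beta}\min\bigl\{(r/R)^{2\sigma-2\beta},(R/r)^{2\beta}\bigr\}.
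\]
The last factor is summable over the dyadic shells, uniformly in $R$. So \eqref{eq:Q} holds with $Y=\|r^{\beta+1}E\|_{B^*}$.

In both cases $Y\le\delta X+C_\delta N$ for every $\delta>0$. Lemma~\ref{lem:key}, together with the local bound on $W$ from the proof of Lemma~\ref{lem:apriori}, gives
\[
X^2\le CN^2+C(X+N+Y)Y .
\]
As $X$ is finite, a small $\delta$ yields $X\le CN$. The bound on $L\phi$ follows from Lemma~\ref{lem:apriori}. This proves the theorem with $r_2=2r_1$.
\end{proof}

\section{Optimality}

We construct a metric whose oscillations resonantly transfer a small part of an outgoing wave into a mode with angular momentum of order one. The mechanism is that of the Wigner--von Neumann potential. The oscillations preserve the volume element, so they are invisible to $\Delta r$ and $q$.

\subsection{An oscillating metric}

Let $M=\R^2\times(\R/2\pi\mathbb Z)$. Outside a compact set let $(r,x)$ be polar coordinates on the first factor, and let $y$ be the coordinate on the second. For large $r$ put
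\[
g=\d r^2+f(r)\bigl((1+\varphi)^{-1}\d x^2+(1+\varphi)\,\d y^2\bigr),\quad f=r^\sigma\ln r,
\]
with $\varphi=\varphi(r,x)$ defined below. Extend $g$ and $r$ smoothly, with $r(M)=[1,\infty)$, and choose $V$ so that $q=0$.

For integers $j\ge1$ define, on the half-line where $f\ge4j^2$, the WKB functions
\[
u_j=s_j^{-1/2}\exp\Bigl(\i\int^rs_j\Bigr),\quad s_j=(1-j^2/f)^{1/2}.
\]
Uniformly in $j$,
\begin{equation}\label{eq:WKB}
1\le|u_j|\le2,\quad|u_j'|\le C,\quad-u_j''+(j^2/f-1)u_j=O(r^{-2}).
\end{equation}
Fix $\xi,\tilde\xi\in C_{\rm c}^\infty((1,2))$ with values in $[0,1]$, such that $\xi\ne0$ and $\tilde\xi=1$ on $\supp\xi$. From now on $R$ runs through the large powers of $2$, and
\[
\xi_R=\xi(r/R),\quad\tilde\xi_R=\tilde\xi(r/R),\quad m=\lfloor f(R)^{1/2}/2\rfloor,\quad\varepsilon=R^{-1-\kappa}(\ln R)^{-2}.
\]
If $\kappa\ge\sigma/2$, let $\varphi=0$. If $\kappa<\sigma/2$, let
\[
\varphi=\varepsilon\,\xi_R\Re\bigl(u_m\bar u_1\e^{\i(m-1)x}\bigr)\quad\text{for }R\le r\le2R .
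\]

For large $r$ we have $n=1$ and $\Delta r=f'/f$, so $V=O(r^{-2})$. The eigenvalues of $\II$ are
\[
\mu\pm\frac{\partial_r\varphi}{2(1+\varphi)}=\mu+O\bigl(r^{-1-\kappa}(\ln r)^{-2}\bigr),\quad\mu=\frac\sigma{2r}+\frac1{2r\ln r}.
\]
They exceed $\sigma/(2r)$ for large $r$. The sets $\{r\le K\}$ are compact, and $D\Delta r=0$ for large $r$. Hence all the conditions listed in Theorem~\ref{thm:3} hold, with $k=0$ and arbitrarily large $\gamma$. When $\varphi=0$, Condition~\ref{cond:3} holds for every positive value of its parameter. Theorems~\ref{thm:1} and \ref{thm:2} therefore give the implication `$\Leftarrow$' of Theorem~\ref{thm:3} for every $\psi\in C_{\rm c}^\infty(M)$.

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
At $\lambda=\frac12$ we have $a=1$ for large $r$. For a function $F$ on the end and a function $v$ of $r$ write
\[
F_j(r)=\frac{f^{1/2}}{(2\pi)^2}\iint F\e^{-\i jx}\,\d x\,\d y,\qquad[v]=\Bigl(R^{-1}\int_R^{2R}|v|^2\,\d r\Bigr)^{1/2}.
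\]
The volume element is $f\,\d r\,\d x\,\d y$. Thus $[F_j]\le CR^{-\beta}\|r^\beta F\|_{B^*}$ uniformly in $j$.

\smallskip\noindent
\textit{Step I.} We choose $\psi$. Let $\phi^0$ be smooth and equal to $f^{-1/2}u_1\e^{\i x}$ for large $r$, and put $\psi^0=(H-\frac12)\phi^0$. For large $r$,
\[
2H=A^2-f^{-1}\bigl(\partial_x(1+\varphi)\partial_x+(1+\varphi)^{-1}\partial_y^2\bigr),\quad A=-\i f^{-1/2}\partial_rf^{1/2}.
\]
By \eqref{eq:WKB}, $f^{1/2}\psi^0=O(r^{-2}+r^{-1-\sigma/2})$, so $\psi^0\in B$. Also $\phi^0\in B^*$ and $(A-a)\phi^0\in B_0^*$. Proposition~\ref{prop:IS}\eqref{it:Som} gives $\phi^0=R(\frac12+\i0)\psi^0$.

Take $\psi\in C_{\rm c}^\infty(M)$ close to $\psi^0$ in $B$, and let $\phi=R(\frac12+\i0)\psi$. By Proposition~\ref{prop:IS}\eqref{it:LAP}, $[\phi_1-u_1]$ is then as small as we please, uniformly in $R$. We fix $\psi$ such that for all large $R$
\begin{equation}\label{eq:low}
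c\le[\tilde\xi_R\phi_1]\le C,\qquad\Bigl|\int\xi_R^2f^{-1}|u_m|^2\bar u_1\phi_1\,\d r\Bigr|\ge\frac{cR}{f(R)} .
\end{equation}
In particular
\[
\|r^{(\sigma-1)/2}D\phi\|^2\ge c\sum_RR^\sigma/f(R)=c\sum_R1/\ln R=\infty .
\]

\smallskip\noindent
\textit{Step II.} Suppose that $w=(A-a)\phi$ satisfies $r^\beta w\in B^*$ for some $\beta>0$. For large $r$ we have $w_j=-\i\phi_j'-\phi_j$ and
\begin{equation}\label{eq:mode}
-\phi_j''+(j^2/f-1)\phi_j=G^j,\quad G^j:=\i jf^{-1}(\varphi\,\partial_x\phi)_j .
\end{equation}
Write $-\phi_j''-\phi_j=(1-\i\partial_r)w_j$, multiply \eqref{eq:mode} by $\tilde\xi_R^2\bar\phi_j$ and integrate by parts once. Since $(1-\i\partial_r)\phi_j=w_j+2\phi_j$, we obtain
\begin{equation}\label{eq:ell}
\frac{j^2}{f(R)}[\tilde\xi_R\phi_j]^2\le C\bigl(R^{-\beta}+[G^j]\bigr)[\tilde\xi_R\phi_j]+CR^{-2\beta}.
\end{equation}
If $\kappa\ge\sigma/2$, then $G^j=0$. In this case \eqref{eq:ell} with $j=1$ and \eqref{eq:low} give $1/f(R)\le CR^{-\beta}$. Hence $\beta\le\sigma$, as claimed.

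\smallskip\noindent
\textit{Step III.} Let $\kappa<\sigma/2$. For $j\in\{m,2m-1\}$ the ratio $j^2/f(R)$ lies between two positive constants. Theorem~\ref{thm:1} gives $r^{\sigma/2}f^{-1/2}\partial_x\phi\in B^*$ on the end, so $[G^j]\le C\varepsilon R^{-\sigma/2}$. By \eqref{eq:ell},
\begin{equation}\label{eq:high}
[\tilde\xi_R\phi_m]+[\tilde\xi_R\phi_{2m-1}]\le C\bigl(R^{-\beta}+\varepsilon R^{-\sigma/2}\bigr).
\end{equation}
On $[R,2R]$ the definition of $\varphi$ gives
\[
G^m=-\frac{m\varepsilon\xi_R}{2f}\bigl(u_m\bar u_1\phi_1+(2m-1)\bar u_mu_1\phi_{2m-1}\bigr).
\]
Multiply \eqref{eq:mode} for $j=m$ by $\xi_R\bar u_m$ and integrate. By \eqref{eq:WKB} the function $(-\partial_r^2+m^2/f-1)(\xi_R\bar u_m)$ is $O(R^{-1})$, and it is supported in $\supp\xi_R$. So the left side is $O([\tilde\xi_R\phi_m])$. On the right side, the term with $\phi_1$ has modulus at least $c\varepsilon Rf(R)^{-1/2}$ by \eqref{eq:low}. The other term is $O(\varepsilon R[\tilde\xi_R\phi_{2m-1}])$. As $\varepsilon R\le1$, \eqref{eq:high} implies
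\[
R^{-\sigma/2-\kappa}(\ln R)^{-5/2}\le C\bigl(R^{-\beta}+R^{-1-\sigma/2-\kappa}\bigr).
\]
Letting $R\to\infty$ we conclude that $\beta\le\sigma/2+\kappa$.
\end{proof}

\end{document}
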